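\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}

\newcommand\Fb{\overline{{\mathbb F}_p}}
\renewcommand\O{{\mathcal O}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A short proof of the linear independence\\
of $p$-adic $L$-functions modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\scshape Abstract}
\end{center}
\noindent
Let $p$ be an odd prime, and consider Dirichlet characters of conductor $d$
prime to $p$ whose reductions in characteristic $p$ are distinct.
Angl\`es and Ranieri proved that $1$ and the reduced Iwasawa series of the even
Teichm\"uller twists of these characters are linearly independent over the field
of pseudo-rational functions.
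We give a short proof, the same for all $d\geq 1$, starting from the definition
of the series by Stickelberger sums.
We replace $p$-adic exponents by integers and then read off the coefficients of
a power series in one variable.

\section{Introduction}\label{sec:intro}

Fix an odd prime $p$, an integer $d\geq 1$ prime to $p$, and Dirichlet
characters $\chi_1,\ldots,\chi_n$ of conductor $d$.
Write $\omega$ for the Teichm\"uller character.
The even twists of $\chi_i$ by powers of $\omega$ are
\[
\theta_{i,j}=\chi_i\,\omega^{2j+\varepsilon_i},\qquad 0\leq j\leq (p-3)/2,
\]
where $\varepsilon_i=1$ if $\chi_i$ is odd and $\varepsilon_i=0$ if $\chi_i$ is
even.

Put $N=dp$, $\kappa=1+N$ and $K=\Q_p(\chi_1,\ldots,\chi_n)$.
Let $\O$ be the ring of integers of $K$ and $\pi$ a uniformizer.
We embed $\O/\pi\O$ in $\Fb$ and denote reduction modulo $\pi$ by a bar.
For $\theta=\theta_{i,j}$, the Iwasawa series $f(T,\theta)$ satisfies
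$L_p(s,\theta)=f(\kappa^s-1,\theta)$.
Its construction, which covers the trivial character, is recalled in
Section~\ref{sec:prelim}.

Throughout, $X=1+T$.
The $\Fb$-linear span of the series $X^x$, $x\in\Z_p$, is a subring $A$ of
$\Fb[[T]]$, the ring of \emph{pseudo-polynomials}.
Its fraction field $\Omega\subseteq\Fb((T))$ is the field of
\emph{pseudo-rational functions}.
For $\theta\neq 1$, the series $\overline{f(T,\theta)}$ is non-zero by Ferrero
and Washington~\cite{FW}, is not rational by Sinnott~\cite{S2}, and lies outside
$\Omega$ by Angl\`es~\cite[Theorem 4.5]{A}.
All three results are contained in the following theorem, of which we give a new
proof.

\begin{teo}[Angl\`es--Ranieri~\cite{AR}]\label{teo:main}
If $\chi_1,\ldots,\chi_n$ are pairwise distinct modulo $\pi$, then $1$ and the
$n(p-1)/2$ series $\overline{f(T,\theta_{i,j})}$ are linearly independent over
$\Omega$.
\end{teo}

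The hypothesis will be used in the following form.
For $\theta=\theta_{i,j}$, let $\psi_\theta=\theta\omega^{-1}$, regarded as an odd
character modulo $N$ and extended by zero to the integers not prime to $N$.
In the decomposition $(\Z/N\Z)^\ast=(\Z/d\Z)^\ast\times(\Z/p\Z)^\ast$, the
restriction of $\overline{\psi_\theta}$ to the first factor is
$\overline{\chi_i}$, which determines $i$.
Its restriction to the second is $a\mapsto a^{2j+\varepsilon_i-1}$, which then
determines $j$.
So the characters $\overline{\psi_\theta}$ are distinct, and hence linearly
independent over $\Fb$.

Our main tool concerns generating functions of periodic sequences.
For a function $\varphi$ on $\Z$ of period $N$ and an indeterminate $Z$, set
\[
P(\varphi,Z)=\sum_{a=1}^{N}\varphi(a)Z^a,\qquad
R(\varphi,Z)=\frac{P(\varphi,Z)}{1-Z^N}.
\]
A family of functions $\varphi_c\colon\Z\to\Fb$, indexed by the non-zero elements
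$c$ of $\Z$ or of $\Z_p$, will be called \emph{admissible} if:
\begin{itemize}
\item each $\varphi_c$ has period $N$ and vanishes at the integers not prime to $N$;
\item $\varphi_c=0$ for all but finitely many $c$;
\item $\varphi_{-c}(-a)=-\varphi_c(a)$ for all $c$ and $a$.
\end{itemize}

\begin{pro}\label{pro:key}
Let $(\varphi_c)_{c\in\Z_p\setminus\{0\}}$ be admissible.
If the element $\sum_c R(\varphi_c,X^c)$ of $\Omega$ belongs to $A$, then every
$\varphi_c$ is zero.
\end{pro}

The plan is as follows.
Section~\ref{sec:prelim} contains the definition of $f(T,\theta)$ and two
elementary lemmas.
In Section~\ref{sec:integer} we prove the analogue of Proposition~\ref{pro:key}
for integer exponents.
In Section~\ref{sec:general} we deduce the proposition by specialization, and
then the theorem.

The original proof (we refer to the arXiv version of~\cite{AR}) relies on the
theory of the Leopoldt transform in~\cite{A}, and on a result of
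Sinnott~\cite[Proposition 1]{S2} which separates the exponents into classes
modulo $\Q^\ast$.
It continues with a study of poles at roots of unity, the rank of a matrix of
Gauss sums, and Vandermonde determinants, and it treats $d=1$ separately.
None of these steps is needed here.

The passage to rational functions does come from earlier work.
The change of exponents $X^{-x}\mapsto X^{\kappa^x}$, the splitting according to
$(p-1)$th roots of unity, and the use of a finitely generated group of exponents
go back to Sinnott~\cite{S1}; see also~\cite[\S 16.2]{W}.
The fact that the coefficients of a relation turn into substitutions
$X\mapsto X^c$ is used in~\cite{S2,A,AR}, and Iwasawa's factor $1-\kappa X^{-1}$
plays the role of the perturbation used in~\cite{AR} for $d=1$.
The simplification comes mainly from applying two classical devices to these
rational functions.
One is Kronecker's substitution.
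The other is the argument by least index which shows that Dirichlet $L$-series
are independent over Dirichlet polynomials.

Finally, the theorem of Ferrero and Washington is not used below.
For odd $p$ it is therefore reproved along with Theorem~\ref{teo:main}.

\section{Preliminaries}\label{sec:prelim}

For a commutative ring $B$ and $m\geq 0$, put $B_m=B[X]/(X^{p^m}-1)$.
In this ring $X^x$ makes sense for $x\in\Z_p$, and the $X^x$, with $x$ taken
modulo $p^m$, form a basis.
We have $\O_m=\O[[T]]/(X^{p^m}-1)\subseteq K_m$.
If $k$ is a field of characteristic $p$, then $k_m=k[[T]]/(T^{p^m})$.

For $\varphi\colon\Z\to\O$ of period $N$, consider the Stickelberger sum
\[
S_m(\varphi,Z)=-\frac1M\sum_{a=1}^{M}a\,\varphi(a)Z^a\in K[Z],
\qquad\text{where } M=Np^m.
\]
For $a$ prime to $p$, define $\ind(a)\in\Z_p$ by $a=\omega(a)\kappa^{\ind(a)}$.

We recall Iwasawa's construction~\cite[\S 7.2, Proposition 7.6 and Theorem 7.10]{W},
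which is all that we use about $p$-adic $L$-functions.
For each $\theta=\theta_{i,j}$ there is a series $g(T,\theta)\in\O[[T]]$ whose
image in $K_m$ is given, for all $m\geq 0$, by
\begin{equation}\label{eqn:iwasawa}
g(T,\theta)=-\frac{1-\kappa X^{-1}}{M}
\sum_{\substack{1\leq a\leq M\\ (a,N)=1}}a\,\psi_\theta(a)X^{-\ind(a)},
\end{equation}
and $f(T,\theta)=g(T,\theta)/(1-\kappa X^{-1})$.
If $\theta\neq1$, then $f(T,\theta)\in\O[[T]]$ and
\begin{equation}\label{eqn:fg}
\overline{f(T,\theta)}=\overline{g(T,\theta)}\big/(1-X^{-1}).
\end{equation}
If $\theta=1$, then~\eqref{eqn:fg} defines $\overline{f(T,\theta)}$ as an element
of $\Fb((T))$.

The first lemma is well known (compare~\cite[Lemma 2.2]{A}).
It shows in particular that the denominators in Proposition~\ref{pro:key} are
non-zero.

\begin{lem}\label{lem:basis}
The series $X^x$, $x\in\Z_p$, form a basis of $A$ over $\Fb$.
\end{lem}

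\begin{proof}
Finitely many distinct exponents remain distinct modulo $p^m$ for large $m$.
The corresponding powers of $X$ are then independent already in $(\Fb)_m$.
\end{proof}

The second lemma will remove the dependence on $m$ from the Stickelberger sums.

\begin{lem}\label{lem:diff}
If $\varphi\colon\Z\to\O$ has period $N$, then in $K[Z]/(Z^M-1)$ we have
\[
(1-Z^N)^2\,S_m(\varphi,Z)=(1-Z^N)\,P(\varphi,Z).
\]
\end{lem}

\begin{proof}
In this ring, the coefficient of $Z^a$ in $(1-Z^N)S_m(\varphi,Z)$ is
$-\frac NM\varphi(a)$ for $N<a\leq M$, and $-\frac{N-M}{M}\varphi(a)$ for
$1\leq a\leq N$. Thus
\[
(1-Z^N)S_m(\varphi,Z)=P(\varphi,Z)-\frac NM\sum_{a=1}^M\varphi(a)Z^a.
\]
By periodicity, $1-Z^N$ annihilates the last sum.
\end{proof}

\section{The case of integer exponents}\label{sec:integer}

When the exponents are integers, we can expand the rational functions at $Z=0$
and look at the coefficients.

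\begin{lem}\label{lem:integer}
Let $(\varphi_c)_{c\in\Z\setminus\{0\}}$ be admissible.
If $\sum_c R(\varphi_c,Z^c)\in\Fb[Z,Z^{-1}]$, then every $\varphi_c$ is zero.
\end{lem}

\begin{proof}
We have $-\varphi_{-c}(a)=\varphi_c(N-a)$ and $\varphi_{\pm c}(N)=0$.
Multiplying numerator and denominator by $-Z^N$ therefore gives
\[
R(\varphi_{-c},Z^{-1})
=\frac{\sum_{a=1}^{N-1}\varphi_c(N-a)Z^{N-a}}{1-Z^N}=R(\varphi_c,Z).
\]
Hence, in $\Fb((Z))$,
\begin{equation}\label{eqn:expansion}
\sum_c R(\varphi_c,Z^c)=2\sum_{c>0}\ \sum_{a\geq1}\varphi_c(a)Z^{ac}.
\end{equation}

Suppose that the finite set $E=\{c>0:\varphi_c\neq0\}$ is not empty.
Let $e$ be its least element and choose $a_0$ with $\varphi_e(a_0)\neq0$.
Then $a_0$ is prime to $N$.
By the Chinese remainder theorem, there are infinitely many positive integers
$a\equiv a_0 \pmod N$ which are prime to every element of $E$.
For such an $a$, if $c\in E$ divides $ae$, then $c$ divides $e$, and so $c=e$.
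Thus the coefficient of $Z^{ae}$ in~\eqref{eqn:expansion} is $2\varphi_e(a_0)$,
which is non-zero because $p$ is odd.
A Laurent polynomial cannot have infinitely many non-zero coefficients.
So $\varphi_c=0$ for $c>0$, and by symmetry for $c<0$ as well.
\end{proof}

\section{The general case}\label{sec:general}

We first reduce $p$-adic exponents to integer ones.

\begin{proof}[\bf Proof of Proposition~\ref{pro:key}]
Let $Q=\sum_cR(\varphi_c,X^c)\in A$ and $C=\{c:\varphi_c\neq0\}$, so that $C$ is
finite and $C=-C$.
The set $C$ and the exponents occurring in $Q$ generate an additive subgroup
$\Lambda\simeq\Z^r$ of $\Z_p$.
Choose a homomorphism $\ell\colon\Lambda\to\Z$ which is injective on $C$, for
instance
\[
\ell(x_1,\ldots,x_r)=x_1+x_2t+\cdots+x_rt^{r-1}
\]
with $t$ a large integer.
For $c\in C$ we have $\ell(c)\neq\ell(-c)$, so $\ell(c)\neq0$.

By Lemma~\ref{lem:basis}, the rule $X^x\mapsto Z^{\ell(x)}$ defines a
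homomorphism of $\Fb$-algebras from the span of the $X^x$, $x\in\Lambda$, to
$\Fb[Z,Z^{-1}]$.
It sends none of the $1-X^{cN}$, $c\in C$, to zero, so it extends to fractions
with these denominators. We obtain
\[
\sum_{c\in C}R(\varphi_c,Z^{\ell(c)})\in\Fb[Z,Z^{-1}].
\]
The family which assigns $\varphi_c$ to $\ell(c)$ for $c\in C$, and $0$ to the
other non-zero integers, is admissible.
By Lemma~\ref{lem:integer} it is zero.
\end{proof}

It remains to turn a relation between Iwasawa series into an admissible family.

\begin{proof}[\bf Proof of Theorem~\ref{teo:main}]
Let $\theta$ run through the $\theta_{i,j}$, and suppose that the theorem is
false.
Using~\eqref{eqn:fg} and clearing denominators, we get a relation
\[
\sum_\theta\overline{G_\theta}\;\overline{g(T,\theta)}=\overline{G},
\]
with $\overline{G_\theta},\overline G\in A$ and the $\overline{G_\theta}$ not all
zero.
After replacing $K$ by a finite unramified extension, we can lift these elements
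of $A$ to finite $\O$-linear combinations $G_\theta$, $G$ of the $X^x$.
Write, as finite sums over $b\in\Z_p$,
\[
(1-\kappa X^{-1})G_\theta=\sum_b h_{\theta,b}X^{-b},\qquad G=\sum_b q_bX^{-b}.
\]
Since $A$ is a domain, the $\overline{h_{\theta,b}}$ are not all zero.
By~\eqref{eqn:iwasawa}, for every $m\geq0$ we have, in $K_m$,
\begin{equation}\label{eqn:level}
-\frac1M\sum_{\theta,b}\ \sum_{\substack{1\leq a\leq M\\ (a,N)=1}}
a\,h_{\theta,b}\,\psi_\theta(a)X^{-b-\ind(a)}-\sum_bq_bX^{-b}\ \in\ \pi\O_m.
\end{equation}

Each $c\in\Z_p^\ast$ is uniquely of the form $c=\eta\kappa^b$ with
$\eta^{p-1}=1$ and $b\in\Z_p$. Define
\[
\varphi_c(a)=
\begin{cases}
\sum_\theta h_{\theta,b}\,\psi_\theta(a)&\text{if }\eta a\equiv1\pmod p,\\
0&\text{otherwise,}
\end{cases}
\]
and put $\varphi_c=0$ when $c$ is not a unit.
The set $C=\{c:\varphi_c\neq0\}$ is finite.
As the $\psi_\theta$ are odd characters modulo $N$, the family
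$(\overline{\varphi_c})$ is admissible.

Since $\kappa^{p^m}\equiv1\pmod{p^{m+1}}$, the rule $X^{-x}\mapsto X^{\kappa^x}$
defines a $K$-linear map $K_m\to K_{m+1}$, which carries $\pi\O_m$ into
$\pi\O_{m+1}$.
It sends $X^{-b-\ind(a)}$ to $X^{ca}$, where $c=\omega(a)^{-1}\kappa^b$.
Applying it to~\eqref{eqn:level} gives
\begin{equation}\label{eqn:moved}
\sum_{c\in C}S_m(\varphi_c,X^c)-Q\ \in\ \pi\O_{m+1},
\qquad\text{where } Q=\sum_bq_bX^{\kappa^b}.
\end{equation}

Let $\Delta=\prod_{c\in C}(1-X^{cN})^2$, and let $\Delta_c$ be the same product
with one factor $1-X^{cN}$ left out.
Multiply~\eqref{eqn:moved} by $\Delta$.
As $X^{cM}=1$ in $K_{m+1}$, Lemma~\ref{lem:diff} applies with $Z=X^c$, and yields
\[
\sum_{c\in C}\Delta_c\,P(\varphi_c,X^c)-\Delta Q\ \in\ \pi\O_{m+1}.
\]
The left-hand side is the image of an element of $\O[[T]]$ which does not depend
on $m$.
The reduction of this element is divisible by $T^{p^{m+1}}$ for all $m$, so it is
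zero.
Dividing by $\overline\Delta\neq0$, we find
\[
\sum_{c\in C}R(\overline{\varphi_c},X^c)=\overline Q\in A.
\]

By Proposition~\ref{pro:key}, all the $\overline{\varphi_c}$ vanish.
Hence, for every $b$,
\[
\sum_\theta\overline{h_{\theta,b}}\;\overline{\psi_\theta}
=\sum_{\eta^{p-1}=1}\overline{\varphi_{\eta\kappa^b}}=0.
\]
We saw in Section~\ref{sec:intro} that the characters $\overline{\psi_\theta}$ are
linearly independent.
So all the $\overline{h_{\theta,b}}$ are zero, a contradiction.
\end{proof}

\end{document}
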